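\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\def\Z{\ensuremath{\mathbb Z}}
\def\R{\ensuremath{\mathbb R}}
\def\eps{\varepsilon}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{The Approximate Lattice Dimension of a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every $n$-point tree metric embeds with distortion $1+\eps$ into an integer lattice of dimension $O(\eps^{-2}\log n)$ under the $L_1$ metric, and that $\log n$ can be replaced by the doubling dimension. The previous bound was $O(\eps^{-4}\log(1/\eps)\log n)$. The exponent $2$ is optimal.
\end{abstract}

\section{Introduction}

An exact representation of a tree in the lattice $\Z^d$, with the $L_1$ metric, needs one coordinate for every two leaves. How many coordinates are needed if a small relative error is allowed? A map $f$ has {\em distortion} at most $1+\eps$ if, after rescaling, $\|f(u)-f(v)\|_1$ lies between $|uv|/(1+\eps)$ and $|uv|$ for all $u$ and $v$, where $|uv|$ is the original distance. We call the least $d$ for which a finite metric space has such a map into $\Z^d$ its {\em $\eps$-approximate lattice dimension}.

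We prove that for a {\em tree metric}, that is, a finite set of points in a tree with positive edge lengths, this number is $O(k/\eps^2)$. Here $k$ is the {\em doubling dimension}, the least number such that every ball can be covered by $2^k$ balls of half the radius. For $n$ points we have $k\le\log_2 n$. Our bound is optimal up to a factor of $O(\log(1/\eps))$, not just in the worst case, but for every unweighted tree with $k\ge2\log_2(1/\eps)$.

\section{Related Work}

Eppstein~\cite{Epp} showed that the coordinates of an isometric lattice embedding of a graph are chains of nested {\em semicubes}, and that the ways of forming these chains correspond to the matchings of an auxiliary graph. For a tree with $L$ leaves the optimal dimension is $\lceil L/2\rceil$~\cite{HadHof,Ovc}. Our embedding starts from such a system of chains, and then lets many chains share each coordinate.

Any $n$ points of Euclidean space embed with distortion $1+\eps$ into $O(\eps^{-2}\log n)$ Euclidean dimensions~\cite{JohLin}, but nothing similar holds for general subsets of $L_1$~\cite{BriCha}. Charikar and Sahai~\cite{ChaSah} showed that for tree metrics a polylogarithmic number of $L_1$ dimensions suffices. Lee, de Mesmay, and Moharrami~\cite{LMM} improved this to $O(\eps^{-4}\log(1/\eps)\log n)$, which to our knowledge is the best previous bound, and obtained $O(\eps^{-2}\log n)$ for the special case of complete unweighted trees. Lee and Moharrami~\cite{LeeMoh} proved that stars require $\Omega(\eps^{-2}\log n/\log(1/\eps))$ dimensions. This left the correct exponent of $1/\eps$ anywhere between two and four.

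Gupta, Krauthgamer, and Lee~\cite{GKL} proved that a tree of doubling dimension $k$ has an embedding whose dimension and distortion are both bounded by functions of $k$; see also~\cite{LNP,GupTal}. Our result makes the distortion arbitrarily close to one, with dimension linear in~$k$.

We use two further ideas from earlier work. Assigning parts of a tree to random coordinates, and controlling collisions by the local lemma, is the method used for complete trees in~\cite{LMM}, and goes back to Schulman's tree codes~\cite{Sch}. Dividing a tree into paths according to the logarithm of subtree size is standard~\cite{HarTar}. The new ingredients are the two decompositions of Sections~\ref{sec:clusters} and~\ref{sec:chains}, which take the place of the scale selection procedures of~\cite{LNP,LMM}.

\section{Chains and Shared Coordinates}

Let $X$ be a finite set of at least two points in a tree $T$. We regard the edges of $T$ as line segments. After pruning and subdividing, we may assume that $X$ consists of vertices and includes all leaves. We root $T$ at a leaf, and draw the root at the top. A path is {\em vertical} if it joins a point to one of its descendants. Two subtrees {\em meet} if they share a segment of positive length. If $u$ and $v$ have lowest common ancestor $z$, the vertical paths from $z$ to $u$ and from $z$ to $v$ are the two {\em sides} of the path $uv$.

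Let $k\ge1$ be an integer upper bound on the doubling dimension of $X$. Repeated halving gives the following fact.
\begin{equation}\label{eq:pack}
\parbox{0.85\textwidth}{If $\Delta\ge\delta$, every subset of $X$ of diameter at most $\Delta$ can be partitioned into at most $(4\Delta/\delta)^k$ sets of diameter at most $\delta$.}
\end{equation}
We put $h=7k+1$, and fix a positive integer $w$, which will eventually be of order $1/\eps$. We scale $T$ so that its edges have length at least $hw^2$. All implied constants below are absolute.

The semicubes of a tree are the vertex sets on either side of an edge. Matching each edge with at most one edge directly below it, and at most one directly above it, divides the tree into vertical paths, along each of which the semicubes are nested. We call such paths {\em chains}, and we allow $T$ to be subdivided before they are formed. The isometric embedding that~\cite{Epp} associates with these chains has one coordinate per chain. Its value at $x$ is the length of the part of that chain that lies on the path from the root to~$x$.

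Now give each chain a color in $\{1,\dots,d\}$, and add together the coordinates of each color. The result is a map $f:T\to\R^d$, in which $f_i(x)$ is the total length of color $i$ between the root and~$x$.

\begin{lemma}\label{lem:loss}
Let $\alpha_i$ and $\beta_i$ be the total lengths of color $i$ on the two sides of the path $uv$. Then
$\|f(u)-f(v)\|_1=|uv|-2\sum_i\min(\alpha_i,\beta_i)$.
\end{lemma}

\begin{proof}
We have $|f_i(u)-f_i(v)|=|\alpha_i-\beta_i|=\alpha_i+\beta_i-2\min(\alpha_i,\beta_i)$, and $\sum_i(\alpha_i+\beta_i)=|uv|$.
\end{proof}

The chains must therefore be long enough that each path uses only a small fraction of the colors for most of its length. They must also be short enough that the collisions forced by the branching of the tree cost little. The next two sections construct chains with both properties.

\section{From Trees to Clusters}\label{sec:clusters}

We first divide $T$ into subtrees with few leaves, called {\em clusters}. A {\em branch} at a point $z$ is the closure of a component of $T\setminus\{z\}$ that lies below $z$. Its {\em height} is the largest distance from $z$ to one of its points, and is attained at a point of $X$. Let $K\ge8$ be an integer constant, to be chosen in Lemma~\ref{lem:sparse}.

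To process a branch $B$ at $z$ with {\em threshold} $\theta>0$, we do the following. If $B$ is a path, it becomes a cluster and we stop. Otherwise, let $D$ be the smallest distance $|zy|$ such that $y\in X\cap B$ and $|zy|\ge\theta$. If there is no such $y$, let $D$ be the height of $B$. In both cases some point of $X\cap B$ is at distance exactly $D$ from $z$. Let
$$Y=\{y\in X\cap B\mid D/2\le|zy|\le4D\}.$$
The initial segments of length $D/4$ of the paths from $z$ to $Y$ together form a cluster, with {\em top} $z$ and {\em scale} $D$. The rest of $B$ consists of branches at points $z'\ne z$ of this cluster, and we process each of them with threshold $K|zz'|$. We begin with the branch $T$ and threshold~$1$. The leaves of a cluster other than its top are called its {\em tips}.

To see that this process terminates, let $\eta$ be the shortest edge length. Every scale is at least $\eta$. This is clear when the top is a vertex. Any other top is a tip of the preceding cluster, so its threshold is at least twice the preceding scale, and the claim follows by induction because a branch that is not a path has height at least $\eta$. Now consider the successive clusters that start along a single edge. Their scales at least double until one equals the height of its branch. From then on, each scale equals the height and is $3/4$ of the one before. Hence each edge starts $O(1+\log(\mathop{\rm diam}(T)/\eta))$ clusters.

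\begin{lemma}\label{lem:tips}
Every cluster has at most $2^{h-1}$ tips.
\end{lemma}

\begin{proof}
A path has one tip. In any other cluster, choose a point of $Y$ below each tip. The distances between these points lie between $D/2$ and $8D$. By~(\ref{eq:pack}) with $\delta=D/4$, there are at most $128^k=2^{h-1}$ of them.
\end{proof}

A path may meet arbitrarily many clusters, but only a few of them can account for much of its length.

\begin{lemma}\label{lem:sparse}
The constant $K$ can be chosen so that the following holds. If a vertical path of length $R$ has its lower end in $X$, and meets clusters in segments of lengths $b_0,\dots,b_m$, then $\sum_j b_j^{1/4}=O(R^{1/4})$.
\end{lemma}

\begin{proof}
Number the clusters downwards, and let $S=\sum_j b_j^{1/4}$. Let $u$ be the lower end of the path. For $j\ge1$, let $z_j$ be the top of cluster $j$, and let $t_j=|z_ju|$. For $1\le j<m$, cluster $j+1$ was formed with threshold $Kb_j$.

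The indices $0$, $m-1$, and $m$ contribute at most $3R^{1/4}$ to $S$. Call any other index $j$ {\em late} if $t_{j+1}<Kb_j$. For a late index, $b_j\le t_j$ and $t_{j+1}<t_jK/(K+1)$. The contribution of the late indices is thus bounded by a geometric series, with sum at most $c_KR^{1/4}$ for some $c_K$ depending only on~$K$.

Let $J$ be the set of all $j+1$ such that $1\le j\le m-2$ and $j$ is not late. Each cluster $i\in J$ is followed by another, so it has a scale $D_i$. Since $u$ was a candidate when this scale was chosen,
$$Kb_{i-1}\le D_i\le R.$$
Let $r$ be an integer power of two, and suppose that $i<i'$ are members of $J$ whose scales lie in $[r,2r)$. We claim that $|z_iz_{i'}|\ge r/4$. If not, take a point $y\in X$ in the branch of cluster $i'$ with $|z_{i'}y|=D_{i'}$. Then $D_i/2\le|z_iy|\le4D_i$, so cluster $i$ contains the initial segment of length $D_i/4\ge r/4$ of the path from $z_i$ to $y$. This segment passes through $z_{i'}$ into cluster $i'$, which is impossible.

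Consequently, the terms $\min(1,4b_j/r)$ with $i\le j<i'$ sum to at least one. The number of members of $J$ with scale in $[r,2r)$ is therefore at most $1+\sum_j\min(1,4b_j/r)$. Summing over powers of two,
$$\sum_{i\in J}D_i^{1/4}\le\sum_{r\le R}(2r)^{1/4}\Bigl(1+\sum_j\min(1,4b_j/r)\Bigr)\le c\,(R^{1/4}+S),$$
where $c$ does not depend on $K$. Here we used that the terms $r^{1/4}\min(1,4b/r)$ decay geometrically on both sides of $r=4b$. Altogether,
$$S\le(3+c_K)R^{1/4}+cK^{-1/4}(R^{1/4}+S),$$
and it suffices to choose $K\ge(2c)^4$.
\end{proof}

\section{From Clusters to Chains}\label{sec:chains}

Subdivide $T$ so that each cluster is a union of edges. If an edge has $N$ tips of its cluster below it, define its {\em quota} to be $2h-\lfloor\log_2N\rfloor$. By Lemma~\ref{lem:tips}, quotas lie between $h+1$ and $2h$, and they never decrease as we descend through a cluster. Among the edges of the same cluster directly below an edge $e$, at most one has the same quota as $e$. We match $e$ with that edge, if it exists. This matching divides each cluster into vertical paths, which we call {\em strands}.

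A vertical path within a cluster meets at most $h$ strands. Distinct strands of equal quota have disjoint sets of tips below them. Therefore, within a cluster, a strand of quota $q$ has fewer than $2^{j+1}$ descendant strands of quota $q+j$, where we count a strand as its own descendant. In particular, a cluster has fewer than $2^{h+1}$ strands.

We next cut the strands into {\em pieces}, working from the top of each cluster downwards. Each piece has a {\em level} $\ell\ge0$ and length at most $2^\ell$, and is {\em full} if its length is exactly $2^\ell$. Let $n_\ell(x)$ be the number of full pieces of level $\ell$ contained in the path from the top of the cluster to $x$. Suppose that a strand of quota $q$ has been cut as far as the point $x$. Its next piece has the smallest level $\ell$ for which $n_\ell(x)<q$. This piece extends from $x$ for a distance of $2^\ell$, or to the end of the strand if that comes first.

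Finally, we cut each piece into $w$ parts of equal length. These parts are our chains.

\begin{lemma}\label{lem:pieces}
The pieces have the following properties.
\begin{enumerate}
\item[(a)] A vertical path within a cluster meets at most $3h$ pieces of each level.
\item[(b)] A piece of level $\ell\ge1$ is immediately preceded, on its own strand, by a full piece of level $\ell-1$ or $\ell$.
\item[(c)] Let $p$ be a piece of level at least $\ell\ge1$ on a strand of quota $q$. The path from the top of its cluster to the top of $p$ contains $q$ full pieces of level $\ell-1$, and so has length at least $h2^{\ell-1}$. If this path leaves a strand of quota $q_0$ at a point $y$, then at least $q-q_0$ of these pieces lie below~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
At every point $x$ of a strand of quota $q$ we have $n_\ell(x)\le q$, because the last piece counted was begun when the count was below a quota of at most $q$.

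For (a), extend the path up to the top of the cluster. It contains at most $2h$ full pieces of level $\ell$. Any other piece of that level that it meets is the last piece that it meets on one of at most $h$ strands.

For (b), all counts $n_\ell$ are less than $q$ at the top of a strand of quota $q$, since the strand above it in the cluster, if there is one, has a smaller quota. So the levels along a strand start at zero, never decrease, and skip no value. Only the last piece of a strand can fail to be full.

For (c), the choice of the level of $p$ implies that $n_{\ell-1}=q$ at the top of $p$. We also have $n_{\ell-1}(y)\le q_0$, and no piece contained in the path has $y$ in its interior.
\end{proof}

Fix distinct points $u,v\in X$, and let $R=|uv|$. For $\ell\ge1$, let $\Pi_\ell(u,v)$ be the set of pieces of level at least $\ell$ that meet the path $uv$, and let $m_\ell$ be their number. Let $F_\ell$ be the number of full pieces of level at least $\ell-1$ that are contained in this path, and put
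$$\rho_\ell=\frac{R}{h2^{\ell-1}}.$$
We call the pair {\em long} at level $\ell$ if $\rho_\ell\ge1$, and {\em short} otherwise. The number of collisions that we will tolerate at level $\ell$ is the {\em allowance}
$$a_\ell(u,v)=\begin{cases}\lceil Ch\sqrt{\rho_\ell}\,\rceil&\text{if the pair is long,}\\ C(1+F_\ell)&\text{if the pair is short,}\end{cases}$$
where $C$ is a positive integer constant.

\begin{lemma}\label{lem:allowance}
For a suitable choice of $C$, we have $a_\ell(u,v)\ge\max(m_\ell,m_\ell^2/h)$ for all $\ell\ge1$, and
$$\sum_{\ell\ge1,\ 2^{\ell-1}\le R}2^\ell a_\ell(u,v)=O(R).$$
\end{lemma}

\begin{proof}
We first show that $m_\ell\le4+2F_\ell$. Consider one side of the path, traversed downwards. Every piece that it meets is full and contained in it, except possibly the very first piece and the last piece met on each strand. On every strand but the first, if this last piece has level at least $\ell$, then its predecessor is counted by $F_\ell$, by Lemma~\ref{lem:pieces}(b). This leaves two pieces on each side unaccounted for, and gives the inequality.

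If the pair is short, then $F_\ell\le R/2^{\ell-1}<h$. Hence $m_\ell\le6h$, and both $m_\ell$ and $m_\ell^2/h$ are at most $24(1+F_\ell)$.

If the pair is long, let $\ell^*$ be the first level at which it is short, so that $m_{\ell^*}\le6h$. Let $\ell\le j<\ell^*$. Suppose that a side meets a piece of level $j$ in a cluster other than its first. By Lemma~\ref{lem:pieces}(c), it has length at least $h2^{j-1}$ in that cluster. By Lemma~\ref{lem:sparse} there are $O(\rho_j^{1/4})$ such clusters. Adding the first cluster of each side and applying Lemma~\ref{lem:pieces}(a), we find that the path meets $O(h\rho_j^{1/4})$ pieces of level $j$. Summing over $j$ gives $m_\ell=O(h\rho_\ell^{1/4})$, so both $m_\ell$ and $m_\ell^2/h$ are $O(h\sqrt{\rho_\ell})$.

It remains to bound the sum. Since $2^\ell h\sqrt{\rho_\ell}=2R/\sqrt{\rho_\ell}$, the long levels contribute a geometric series with sum $O(R)$. For the short levels, $\sum2^\ell\le4R$ in the given range. Also $\sum2^\ell F_\ell\le4R$, because a full piece of length $2^j$ is counted only when $\ell\le j+1$.
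\end{proof}

\section{From Chains to Coordinates}

Lemma~\ref{lem:allowance} shows that the allowances are small in total. We now show that they are large enough to pay for the number of different paths through a piece.

\begin{lemma}\label{lem:count}
There is a constant $A\ge1$ with the following property. Let $g$ be a piece of level $\ell\ge1$, and let $a$ be a positive integer. Then at most $A^a$ distinct sets $\Pi_\ell(u,v)$ contain $g$ and come from a pair with $a_\ell(u,v)\le a$.
\end{lemma}

\begin{proof}
The set $\Pi_\ell(u,v)$ is determined by its first and last pieces along the path. So it suffices to show that only $2^{O(a)}$ pieces $p$ can occur with $g$ in one of these sets. Each set has at most $a$ members, by Lemma~\ref{lem:allowance}. Thus, once the strand of $p$ is known, there are at most $2a$ choices for $p$: starting from a point of that strand nearest to $g$, it is among the first $a$ pieces of level at least $\ell$ in one of the two directions. It remains to count the possible strands.

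Suppose first that the pair is short, and let $z$ be the lowest common ancestor of $u$ and $v$. By Lemma~\ref{lem:pieces}(c), every piece of $\Pi_\ell(u,v)$ lies more than $|uv|$ below the top of its cluster. So all these pieces lie in the cluster that contains the edge just above $z$. Let $s_0$ be the strand containing that edge, and let $q_0$ be its quota. By Lemma~\ref{lem:pieces}(c) again, each of the pieces lies on a descendant of $s_0$ whose quota is at most $q_0+F_\ell\le q_0+a$. Applied to $g$, this leaves at most $a+1$ choices for $s_0$. Applied to $p$, it then leaves fewer than $2^{a+2}$ choices for the strand of~$p$.

Now consider the long pairs, if there are any. Put $\delta=h2^{\ell-2}$, and write the largest distance of such a pair as $2\rho\delta$. Then $\rho\ge1$ and $h\sqrt\rho\le a$. The points of all these pairs lie within $2\rho\delta$ of $g$, and $g$ has length at most $2\rho\delta$, so they form a set of diameter at most $6\rho\delta$. By~(\ref{eq:pack}), this set can be partitioned into at most $(24\rho)^k$ parts of diameter at most $\delta$. Choose a representative of each part.

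Suppose that $p$ meets the side ending at $u$. Let $y$ be a point of $p$ on that side, and let $u'$ be the representative for $u$. Consider the ancestors of $y$ at distances between $\delta$ and $2\delta$ from $y$. By Lemma~\ref{lem:pieces}(c), they form a segment of length $\delta$ in the cluster of $p$. Since $|uu'|\le\delta$, this segment lies on the path from $u'$ to the root, within distance $2\rho\delta+3\delta\le5\rho\delta$ of $u'$. Distinct clusters do not meet, so each representative accounts for at most $5\rho$ clusters. The number of possible strands is therefore at most
$$(24\rho)^k\cdot5\rho\cdot2^{h+1}=2^{O(h\sqrt\rho)}=2^{O(a)},$$
as required.
\end{proof}

We use the Lov\'asz local lemma~\cite{ErdLov} in the following form~\cite{MosTar}. Consider finitely many events determined by independent random variables. Suppose that each event $E$ has a weight $x_E\in(0,1)$ with $\Pr[E]\le x_E\prod(1-x_{E'})$, the product being over the other events $E'$ that share a variable with $E$. Then some outcome avoids all the events. Moreover, repeatedly resampling the variables of an event that occurs finds such an outcome after at most $\sum x_E/(1-x_E)$ resamplings in expectation.

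Give each chain the level of its piece, and order all chains by decreasing level, breaking ties arbitrarily. Given a coloring and a set $\Pi$ of pieces, call a chain in a piece of $\Pi$ a {\em repeat} in $\Pi$ if it has the same color as an earlier chain in a piece of~$\Pi$.

\begin{lemma}\label{lem:color}
The chains can be colored with $d=O(hw^2)$ colors so that, for all distinct $u,v\in X$ and all $\ell\ge1$, fewer than $a_\ell(u,v)$ chains of level $\ell$ are repeats in $\Pi_\ell(u,v)$.
\end{lemma}

\begin{proof}
Let $d=\lceil8eAhw^2\rceil$. We color the levels in decreasing order, coloring level zero arbitrarily. Suppose that the levels above $\ell\ge1$ have been colored, and color the chains of level $\ell$ independently and uniformly at random.

For each distinct set $\Pi=\Pi_\ell(u,v)$ that has a piece of level $\ell$, let $a(\Pi)$ be the smallest allowance of a pair that gives rise to it. Let $E_\Pi$ be the event that at least $a(\Pi)$ chains of level $\ell$ are repeats in $\Pi$. Write $a=a(\Pi)$ and $m=|\Pi|$. The pieces of $\Pi$ contain $mw$ chains. Whatever the colors of the earlier chains, a chain of level $\ell$ is a repeat with probability at most $mw/d$. Since $a\ge m^2/h$ by Lemma~\ref{lem:allowance},
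$$\Pr[E_\Pi]\le\binom{mw}{a}\Bigl(\frac{mw}{d}\Bigr)^a\le\Bigl(\frac{em^2w^2}{ad}\Bigr)^a\le(8A)^{-a}.$$

Give $E_\Pi$ the weight $(4A)^{-a(\Pi)}$. By Lemma~\ref{lem:count}, the events that involve any one piece of level $\ell$ have total weight at most $\sum_{j\ge1}4^{-j}=1/3$. The product of their factors $1-x_{E'}$ is thus at least $1/2$. Two events share a variable only if they share a piece of level $\ell$, and $\Pi$ has at most $a$ pieces. So the product in the local lemma is at least $2^{-a}$, and its hypothesis holds. We fix a coloring of level $\ell$ that avoids all the events, and continue to the next level.
\end{proof}

\section{The Main Result}

\begin{theorem}\label{thm:main}
For $0<\eps\le1$, every tree metric with doubling dimension $k$ has $\eps$-approximate lattice dimension $O(k/\eps^2)$.
\end{theorem}

\begin{proof}
Round $k$ up to an integer, and let $f$ be the map defined by the coloring of Lemma~\ref{lem:color}. Let $u,v\in X$ be at distance $R>0$. We show that the sum $\sum_i\min(\alpha_i,\beta_i)$ in Lemma~\ref{lem:loss} is $O(R/w)$. This sum vanishes if either side of the path is a single point, so assume that neither is.

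At most one side continues a strand from above the lowest common ancestor. We may therefore assume that the side ending at $u$ starts at the top of a strand. By Lemma~\ref{lem:pieces}(b), each chain that meets this side has a level $\ell$ with $2^{\ell-1}\le R$. Call such levels {\em low}.

For a color $i$ that appears on the path, consider the earliest chain of that color that meets the path. Being vertical, it meets only one side. All chains of color $i$ that meet the opposite side come later in the order. They also have low levels. This is immediate if the opposite side ends at $u$, and otherwise it holds because the earliest chain itself has a low level. Each of them thus either has level zero, or has a low level $\ell\ge1$ and is a repeat in $\Pi_\ell(u,v)$. Their total length on the path is at least $\min(\alpha_i,\beta_i)$.

A chain of level $\ell$ has length at most $2^\ell/w$. By Lemmas~\ref{lem:color} and~\ref{lem:allowance}, the total length of these repeats, over all colors, is at most
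$$\sum_{\ell\ge1,\ 2^{\ell-1}\le R}\frac{2^\ell}{w}\,a_\ell(u,v)=O(R/w).$$
Next, suppose that a side has length $b$ in some cluster. By Lemma~\ref{lem:pieces}(a), at most $\min(b,3h)\le(3h)^{3/4}b^{1/4}$ of this length has level zero. By Lemma~\ref{lem:sparse}, the total length of level zero on the path is $O(h^{3/4}R^{1/4})$. This is $O(R/w)$, because $R\ge hw^2$.

Lemma~\ref{lem:loss} now gives $(1-c/w)R\le\|f(u)-f(v)\|_1\le R$ for an absolute constant $c$. With $w=\lceil3c/\eps\rceil$, the distortion is at most $1+\eps/2$ and the dimension is $O(hw^2)=O(k/\eps^2)$. Multiplying $f$ by a large number and rounding gives a map into $\Z^d$ with distortion at most $1+\eps$.
\end{proof}

\begin{corollary}
Every $n$-point tree metric has $\eps$-approximate lattice dimension $O(\eps^{-2}\log n)$. If the tree has $L$ leaves, the dimension is also $O(\eps^{-2}\log L)$.
\end{corollary}

\begin{proof}
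Clearly $2^k\le n$. A tree with $L$ leaves is a union of at most $L$ paths. A ball of radius $r$ intersects each of them in an interval that splits into four intervals of length at most $r/2$. Hence $2^k\le4L$.
\end{proof}

For the converse we use the theorem of Lee and Moharrami~\cite{LeeMoh}: for sufficiently small $\eps>0$ and $n\ge1/\eps^2$, any map of the $n$-point star into $(\R^d,\|\cdot\|_1)$ with distortion at most $1+\eps$ has $d=\Omega(\eps^{-2}\log n/\log(1/\eps))$. A tree of large doubling dimension need not contain a large star, but one can be formed from differences of its embedded vertices.

\begin{theorem}\label{thm:lower}
For $0<\eps\le1$, every tree metric with doubling dimension $k$ has $\eps$-approximate lattice dimension $\Omega(k)$. If it is the vertex set of an unweighted tree, $\eps$ is sufficiently small, and $k\ge2\log_2(1/\eps)$, then this dimension is $\Omega\bigl(k/(\eps^2\log(1/\eps))\bigr)$.
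\end{theorem}

\begin{proof}
Some ball, with center $z$ and radius $r$, cannot be covered by fewer than $2^k$ balls of radius $r/2$. A greedy choice finds $2^k$ points in this ball at distances more than $r/2$ from each other. Let $f$ be a map of distortion at most $1+\eps$ into $\R^d$, scaled so that it expands no distance. The balls of radius $r/8$ around the images of these points are disjoint and lie in a ball of radius $9r/8$. Comparing volumes gives $2^k\le9^d$, which is the first bound.

For the second, root the tree at $z$. At least $2^k/8$ of the points, say $u_1,u_2,\dots$, have depths within $r/8$ of each other. Any two of them both lie more than $3r/16$ below their lowest common ancestor. Let $s=\lfloor r/8\rfloor+1$, and let $x_i$ be the ancestor of $u_i$ at distance $s$. Distances are integers, so $x_i$ exists and $|u_iu_j|=|x_ix_j|+2s$ for $i\ne j$. The vectors $y_i=(f(u_i)-f(x_i))/s$ have norms between $1-\eps$ and $1$, and
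$$\|y_i-y_j\|_1\ge\frac{(1-\eps)|u_iu_j|-|x_ix_j|}{s}\ge2-\frac{2\eps r}{s}\ge2-16\eps.$$
Together with the origin, they embed a star with at least $2^k/8$ leaves with distortion at most $1/(1-8\eps)\le1+16\eps$. Since $2^k/8\ge1/(16\eps)^2$, the theorem of Lee and Moharrami applies.
\end{proof}

\begin{theorem}
Given a tree with positive integer edge lengths, a set $X$ of its vertices, a rational $\eps\in(0,1]$, and an integer upper bound $k\le\lceil\log_2|X|\rceil$ on the doubling dimension of $X$, we can construct a map from $X$ into $\Z^{O(k/\eps^2)}$ with distortion at most $1+\eps$, in expected time polynomial in the input size and~$1/\eps$.
\end{theorem}

\begin{proof}
The termination argument of Section~\ref{sec:clusters} bounds the number of clusters by a polynomial. Each cluster multiplies the denominators of the depths of subsequent cut points by at most four, so these depths have polynomially many bits. The number of levels is logarithmic in the scaled diameter, and a strand has at most $3h$ pieces of each level, so there are polynomially many chains. At each level, Lemma~\ref{lem:color} has at most $|X|^2$ events. Each can be tested in polynomial time and has weight at most $1/4$, so resampling finds the coloring in expected polynomial time. For the final rounding, a scale factor of $O(d/\eps)$ suffices.
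\end{proof}

\section{Conclusions}

We have determined the exponent of $1/\eps$ in $L_1$ dimension reduction for trees, and shown that for fixed $\eps$ the approximate lattice dimension of every tree metric is proportional to its doubling dimension. By treating each factor separately, we also obtain the bound $O(t\eps^{-2}\log n)$ for any $n$-vertex graph that embeds isometrically into a product of $t$ trees.

A factor of $\log(1/\eps)$ remains between our upper and lower bounds. It cannot simply be removed from Theorem~\ref{thm:lower}. For a prime $q\ge3$, the graphs of the polynomials of degree at most two modulo $q$ are $q^3$ subsets of size $q$ in a set of size $q^2$, any two of which share at most two elements~\cite{KauSin}. Their indicator vectors embed a star with $k=\Theta(\log(1/\eps))$ into $O(1/\eps^2)$ dimensions, where $\eps=2/(q-2)$. We do not know whether such a saving persists when $n$ is much larger than any power of $1/\eps$, even for stars.

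Chains of nested semicubes, and the idea of letting them share coordinates, make sense in every isometric subgraph of a hypercube. It would be interesting to know which other classes of these graphs have logarithmic approximate lattice dimension.

\raggedright
\end{document}
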